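\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Jimbo's asymptotic parameters for Painlev\'e VI via two eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the formula of Wang, Xie and Xu, which expresses the boundary value of the rank $3$ Jimbo-Miwa-Mori-Sato equation through Jimbo's asymptotic parameters for Painlev\'e VI. We recover the boundary value from one right and one left eigenvector. The proof uses only the leading coefficient of the transcendent, and treats the power-like and the oscillatory solutions together.
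\end{abstract}

\section{Introduction}
The isomonodromic deformations of the linear system $dF/dz=(U+\Phi/z)F$, with $U=\diag(u_1,\dots,u_n)$, are governed by the equation of Jimbo-Miwa-Mori-Sato \cite{JMMS}
\begin{equation}\label{iso}
\frac{\partial\Phi}{\partial u_k}=\Big[\sum_{j\ne k}\frac{E_k\Phi E_j+E_j\Phi E_k}{u_k-u_j},\ \Phi\Big],\qquad k=1,\dots,n,
\end{equation}
where $E_k$ is the $k$-th diagonal matrix unit. Its solutions were parametrized by their long time behaviour in the work of Xu \cite{Xu} (skew-Hermitian solutions) and of Tang and Xu \cite{TX} (generic solutions).

We take $n=3$ throughout. Let $\delta\Phi$ be the diagonal part of $\Phi$, which is constant. Let $\delta_2\Phi$ be the block diagonal part, consisting of the upper left $2\times2$ block and the entry $(3,3)$.

\begin{theorem}\cite{TX}\label{thm:TX}
Almost every solution $\Phi(u)$ of \eqref{iso} admits a constant matrix $\Phi_0$ with the following properties. Put $\Phi_2=(u_2-u_1)^{-\delta\Phi}\Phi_0(u_2-u_1)^{\delta\Phi}$ and $t=(u_3-u_2)/(u_2-u_1)$. Then
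\begin{equation}\label{bv}
\delta_2\Phi\to\delta_2\Phi_2,\qquad t^{\delta_2\Phi_2}\,\Phi\,t^{-\delta_2\Phi_2}\to\Phi_2,\qquad\text{as } u_3\to\infty,
\end{equation}
and the eigenvalues $\lambda_\pm$ of the upper left $2\times2$ block of $\Phi_0$ satisfy
\begin{equation}\label{bc}
|\re(\lambda_+-\lambda_-)|<1.
\end{equation}
\end{theorem}

Such a solution is called generic and is written $\Phi(u;\Phi_0)$. The matrix $\Phi_0$ is its boundary value, and \eqref{bc} is the boundary condition. We use Theorem \ref{thm:TX} only as the source of these definitions.

\subsection{The boundary value and Jimbo's parameters}
Consider the Painlev\'e VI equation
\begin{equation}\label{PVI}
\begin{split}
y''={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)(y')^2-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y'\\
&+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big((\theta_\infty-1)^2-\frac{\theta_1^2x}{y^2}+\frac{\theta_3^2(x-1)}{(y-1)^2}+\frac{(1-\theta_2^2)x(x-1)}{(y-x)^2}\Big).
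\end{split}
\end{equation}
By Jimbo \cite{Jimbo} (see also \cite{Guz}), as $x\to0$ in a sector its generic solutions behave as
\begin{equation}\label{asy}
y(x)=\begin{cases}Jx^{1-\sigma}(1+O(x^\epsilon)),&\re\sigma>0,\\
Jx^{1-\sigma}+J_2x+J_1x^{1+\sigma}+O(x^{2-\sigma}),&\re\sigma=0,\ \sigma\ne0.\end{cases}
\end{equation}
Here $\epsilon>0$, the constants $J_1,J_2$ are determined by the other parameters, and
\begin{equation}\label{Jbc}
0\le\re\sigma<1.
\end{equation}
The duality of Harnad \cite{Harnad}, made explicit in \cite{Maz,Boalch,DG} and recalled in Theorem \ref{thm:DG}, assigns to $y$ a solution $\Phi(u)$ of \eqref{iso}, up to a constant diagonal conjugation. It has $\delta\Phi=-\diag(\theta_1,\theta_2,\theta_3)$ and the three distinct eigenvalues
\begin{equation}\label{mu}
0,\qquad \mu_\pm=\tfrac12(\pm\theta_\infty-\theta_1-\theta_2-\theta_3).
\end{equation}
The following is the main theorem of Wang, Xie and Xu. We prove it in Section \ref{sec:proof}.

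\begin{theorem}\cite[Theorem 1.4]{WXX}\label{main}
Suppose that $y$ solves \eqref{PVI} and has the asymptotics \eqref{asy}--\eqref{Jbc} with $\sigma,J\neq0$. Let $\Phi(u;\Phi_0)$ be a generic solution of \eqref{iso} corresponding to $y$. Then for exactly one invertible matrix $K^0=\diag(k_1^0,k_2^0,1)$, the conjugate $\Phi_0'=(K^0)^{-1}\Phi_0K^0$ is given by
\begin{equation}\label{formula}
\begin{aligned}
(\Phi_0')_{ii}&=-\theta_i,\qquad
(\Phi_0')_{12}=\frac{\theta_1-\theta_2-\sigma}2,\qquad
(\Phi_0')_{21}=\frac{\theta_2-\theta_1-\sigma}2,\\
(\Phi_0')_{13}&=\frac{\sigma-\theta_3-\theta_\infty}2-\frac{(\theta_1-\theta_2-\sigma)(\theta_1+\theta_2-\sigma)(\theta_3+\theta_\infty+\sigma)}{8\sigma^2J},\\
(\Phi_0')_{23}&=\frac{\sigma-\theta_3-\theta_\infty}2-\frac{(\theta_1-\theta_2+\sigma)(\theta_1+\theta_2-\sigma)(\theta_3+\theta_\infty+\sigma)}{8\sigma^2J},\\
(\Phi_0')_{31}&=\frac{J(\theta_3-\theta_\infty+\sigma)}2-\frac{(\theta_2-\theta_1-\sigma)(\theta_1+\theta_2+\sigma)(\theta_3-\theta_\infty-\sigma)}{8\sigma^2},\\
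(\Phi_0')_{32}&=-\frac{J(\theta_3-\theta_\infty+\sigma)}2-\frac{(\theta_1-\theta_2-\sigma)(\theta_1+\theta_2+\sigma)(\theta_3-\theta_\infty-\sigma)}{8\sigma^2}.
\end{aligned}
\end{equation}
Moreover $\lambda_+-\lambda_-=\sigma$ for a labelling with $\re\lambda_+\ge\re\lambda_-$, so that \eqref{bc} becomes Jimbo's condition \eqref{Jbc}.
\end{theorem}

The proof in \cite{WXX} evaluates the limit \eqref{bv} entry by entry. The leading terms cancel in that limit. Therefore two gauge factors, defined by quadratures, and four entries of $\Phi$ have to be expanded to relative order $x^\sigma$. This is done for $\re\sigma>0$, and the case $\re\sigma=0$ is left to an extension by continuity. Tang and Xu \cite[Section 1.3]{TX} work in the opposite direction. They substitute \eqref{bv} into a rational expression of $y$ through the entries of $\Phi$, and state as the outcome of a direct computation a formula for $J$, when $\sigma\ne0,\ \theta_\infty\pm\theta_3$.

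We follow the direction of Tang and Xu, but work with eigenvectors instead of entries. The matrix $\Phi_0$ is determined by its $2\times2$ block, a right eigenvector for $\mu_-$ and a left eigenvector for $\mu_+$. Split these vectors along the eigenspaces of the block. Two of the four components are read off from $y\sim Jx^{1-\sigma}$. The other two, which account for the subleading terms in \cite{WXX}, then follow from a pair of linear equations. No gauge factor is computed.

The relation between $y$ and the eigenvectors of $\Phi$ is a form of the Harnad duality found in the work of Boalch \cite{Boalch,Boalch2} (see Remark \ref{rem:Boalch}). Splitting along the eigenspaces of a corner is the usual step in Gelfand-Tsetlin theory (cf.\ \cite{KW}). Our contribution is to combine the two into a short proof of the whole of Theorem \ref{main}.

\medskip
The paper is organized as follows. Section \ref{sec:dual} recalls the correspondence between $y$ and $\Phi$ and finds the two eigenvectors. Section \ref{sec:bv} passes to the limit and proves Theorem \ref{main}.

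\section{Painlev\'e VI and the Harnad duality}\label{sec:dual}
\subsection{The correspondence between the solutions}
For a solution $y(x)$ of \eqref{PVI}, set
\[
d_1=(1-x)y,\qquad d_2=x-y,\qquad d_3=x(y-1),
\]
\[
f(\alpha,\beta)=x(1-x)y'+(1-\theta_\infty)y^2+\big((\beta+\theta_\infty)x+\alpha-\beta-1\big)y-\alpha x.
\]
Note that
\begin{equation}\label{linear}
d_1+d_2+d_3=0,\qquad f(\alpha,\beta)=f(0,0)-\alpha d_2-\beta d_1.
\end{equation}
The correspondence in Theorem \ref{main} is the following one, due to Mazzocco \cite{Maz} and Degano and Guzzetti. We use the notation $f$ of \cite[Section 3.3]{WXX}.

\begin{theorem}\cite[Theorem 2.1]{DG}\label{thm:DG}
Let $x=(u_2-u_1)/(u_3-u_1)$. The solutions of \eqref{iso} corresponding to $y(x)$ have the form $\Phi=KWK^{-1}$, where $K=\diag(k_1(u),k_2(u),1)$ and
\[
W=\begin{pmatrix}
-\theta_1&\dfrac{f(\theta_1,\theta_2)}{2d_1}&-\dfrac{f(\theta_1,\theta_1-\theta_3-\theta_\infty)}{2d_1}\\[3mm]
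-\dfrac{f(-\theta_1,-\theta_2)}{2d_2}&-\theta_2&\dfrac{f(\theta_3+\theta_\infty-\theta_2,-\theta_2)}{2d_2}\\[3mm]
\dfrac{f(-\theta_1,\theta_3-\theta_\infty-\theta_1)}{2d_3}&-\dfrac{f(\theta_2-\theta_3+\theta_\infty,\theta_2)}{2d_3}&-\theta_3
\end{pmatrix}.
\]
\end{theorem}

We have absorbed the factor $(u_3-u_1)^{-\delta\Phi}$ of \cite{DG} into $K$. The formulas given there for $k_1,k_2$ will not be needed.

\subsection{Two eigenvectors}
\begin{lemma}\label{lem:eig}
Let $e=(1,1,1)^T$ and $d=(d_1,d_2,d_3)$. Then $We=\mu_-e$ and $dW=\mu_+d$.
\end{lemma}
\begin{proof}
In each of the sums below $f(0,0)$ cancels, and \eqref{linear} gives
\begin{align*}
2(W_{12}+W_{13})&=\theta_1-\theta_2-\theta_3-\theta_\infty,&
2(d_2W_{21}+d_3W_{31})&=(\theta_1-\theta_2-\theta_3+\theta_\infty)d_1,\\
2(W_{21}+W_{23})&=\theta_2-\theta_1-\theta_3-\theta_\infty,&
2(d_1W_{12}+d_3W_{32})&=(\theta_2-\theta_1-\theta_3+\theta_\infty)d_2,\\
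2(W_{31}+W_{32})&=\theta_3-\theta_1-\theta_2-\theta_\infty,&
2(d_1W_{13}+d_2W_{23})&=(\theta_3-\theta_1-\theta_2+\theta_\infty)d_3.
\end{align*}
The right sides in the $i$-th line are $2(\mu_-+\theta_i)$ and $2(\mu_++\theta_i)d_i$.
\end{proof}

Thus $Ke$ and $dK^{-1}$ are eigenvectors of $\Phi$ for simple eigenvalues. In particular $k_1,k_2$ are meromorphic, and the identities below are identities of meromorphic functions.

\begin{remark}\label{rem:Boalch}
The function $d_1/z+d_2/(z-x)+d_3/(z-1)$ vanishes at $z=y$. So Lemma \ref{lem:eig} restates Boalch's description of $y$ as the zero of an off-diagonal entry of a $3\times3$ Fuchsian system, written in the eigenbasis at infinity \cite{Boalch,Boalch2}.
\end{remark}

\section{The computation of the boundary value}\label{sec:bv}
We assume the hypotheses of Theorem \ref{main} and restrict $\Phi$ to $u=(0,1,1/x)$. We let $x\to0$ along a ray inside the sector of \eqref{asy}, with a fixed branch of $\log x$. Write
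\[
\Phi_0=\begin{pmatrix}A&b\\c&-\theta_3\end{pmatrix},\qquad \Lambda=\delta_2\Phi_0=\begin{pmatrix}A&0\\0&-\theta_3\end{pmatrix}.
\]
Here $\Phi_2=\Phi_0$ and $t=(1-x)/x$. Since $(1-x)^\Lambda\to{\rm Id}$, the limits \eqref{bv} read
\begin{equation}\label{B}
\delta_2\Phi\to\Lambda,\qquad B(x):=x^{-\Lambda}\Phi x^{\Lambda}\to\Phi_0.
\end{equation}
Hence $\Phi_0$ has the same diagonal and the same eigenvalues as $\Phi$.

\subsection{The eigenvalues of $A$}
To treat both cases of \eqref{asy} at once, let us write $\Lim g=P(0)$ whenever $g(x)=P(x^\sigma)+o(1)$ for a polynomial $P$. For $\re\sigma>0$ this is the ordinary limit. For $\re\sigma=0$ the point $x^\sigma$ keeps winding around a circle, so $g$ determines $P$. In both cases $\Lim$ extends the ordinary limit and respects sums and products, and $\Lim x^\sigma=0$.

By \eqref{asy} we have $y\to0$ and $x^{\sigma-1}y=P(x^\sigma)+o(1)$ with $P(0)=J$. By Cauchy's estimate we may apply $x\frac{d}{dx}$ to this relation, which gives $\Lim x^\sigma y'=(1-\sigma)J$. Therefore
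\begin{equation}\label{lead}
\Lim x^{\sigma-1}d_1=J,\qquad \Lim x^{\sigma-1}d_2=-J,\qquad \Lim x^{\sigma-1}f(\alpha,\beta)=(\alpha-\beta-\sigma)J.
\end{equation}

\begin{lemma}\label{lem:A}
The eigenvalues of $A$ are $\lambda_\pm=\frac12(\pm\sigma-\theta_1-\theta_2)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:DG}, $-4d_1d_2\,\Phi_{12}\Phi_{21}=f(\theta_1,\theta_2)f(-\theta_1,-\theta_2)$. Multiply by $x^{2\sigma-2}$ and apply $\Lim$. By \eqref{B} and \eqref{lead} we get $4A_{12}A_{21}=\sigma^2-(\theta_1-\theta_2)^2$. So $A$ has trace $-\theta_1-\theta_2$ and discriminant $\sigma^2$.
\end{proof}

\subsection{The limits of the eigenvectors}
By Lemma \ref{lem:eig}, the vectors
\[
R=\begin{pmatrix}r(x)\\1\end{pmatrix}:=x^{-\Lambda-\theta_3}Ke,\qquad
L=(\ell(x),-1):=-\frac1{d_3}\,dK^{-1}x^{\Lambda+\theta_3}
\]
satisfy $BR=\mu_-R$ and $LB=\mu_+L$. Here $r(x)$ is a column and $\ell(x)$ is a row, both of length $2$. The factors $k_1,k_2$ cancel in the following two products, where a subscript denotes an entry:
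\begin{equation}\label{key}
\ell(x)r(x)=1,\qquad \big(\ell(x)x^{-A}\big)_1\,\big(x^Ar(x)\big)_1=-\frac{d_1}{d_3}=\frac{d_1}{x(1-y)}.
\end{equation}

\begin{lemma}\label{lem:conv}
The vectors $r(x)$ and $\ell(x)$ have finite limits $r$ and $\ell$ as $x\to0$.
\end{lemma}
\begin{proof}
Suppose first that the four numbers $\theta_\infty\pm\theta_3\pm\sigma$ are nonzero, as they are under the genericity conditions of \cite{Jimbo}. Then $\mu_+$ and $\mu_-$ are not eigenvalues of $A$. The first two components of $BR=\mu_-R$ and $LB=\mu_+L$ give at once $r(x)\to(\mu_--A)^{-1}b$ and $\ell(x)\to c(A-\mu_+)^{-1}$.

The rest of the proof is needed only for the remaining parameter values. Put $s=\re\sigma<1$. On our line, equation \eqref{iso} with $k=3$ reads
\[
\frac{d\Phi}{dx}=\Big[\frac{\delta_2\Phi}{x}+\frac{E_2\Phi E_3+E_3\Phi E_2}{x-1},\ \Phi\Big].
\]
Hence $dB/dx=[N,B]$, where
\[
N=\frac Cx+\frac{EBE_3+E_3BE}{x-1},\qquad C=\delta_2B-\Lambda=o(1),\qquad E=x^{-\Lambda}E_2x^\Lambda=O(|x|^{-s}).
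\]
The block diagonal part of this equation is $x\,dC/dx=[C,\Lambda]+O(|x|^{1-s})$. So in an eigenbasis of $\Lambda$, each entry $h$ of $C$ satisfies $\frac{d}{dx}(x^{-\tau}h)=O(|x|^{-s-\re\tau})$ for a constant $\tau$. Integrating from $0$ if $\re\tau\le0$, and from a fixed point otherwise, we find $C=O(|x|^\eta)$ for some $\eta>0$. Thus $N$ is absolutely integrable at $0$.

Differentiating the eigenvector equations gives
\[
(B-\mu_-)\Big(\frac{dR}{dx}-NR\Big)=0,\qquad \Big(\frac{dL}{dx}+LN\Big)(B-\mu_+)=0.
\]
The eigenvalues are simple and the third entries of $R$ and $L$ are constant, so
\[
\frac{dR}{dx}=NR-(NR)_3R,\qquad \frac{dL}{dx}=-LN-(LN)_3L.
\]
By the definitions of $R$ and $L$,
\[
(NR)_3=\frac{W_{32}}{x-1},\qquad (LN)_3=-\frac{d_2W_{23}}{(x-1)d_3}.
\]
Both have the form $-f(\alpha,\beta)/(2(x-1)d_3)$, which is $O(|x|^{-s})$ by \eqref{lead}. So $R$ and $L$ solve linear systems whose coefficients are absolutely integrable at $0$, and therefore they converge.
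\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{main}]
In the limit, the eigenvector equations and the first identity of \eqref{key} become
\begin{equation}\label{bc2}
b=(\mu_--A)r,\qquad c=\ell(A-\mu_+),\qquad cr=\mu_-+\theta_3,\qquad \ell r=1.
\end{equation}
It follows that $\ell Ar=\mu_++\mu_-+\theta_3=\lambda_++\lambda_-$. Decompose $r=r_++r_-$ and $\ell=\ell_++\ell_-$, where $Ar_\pm=\lambda_\pm r_\pm$ and $\ell_\pm A=\lambda_\pm\ell_\pm$. Then $\ell_\pm r_\mp=0$, so
\[
\ell_+r_++\ell_-r_-=1,\qquad \lambda_+\,\ell_+r_++\lambda_-\,\ell_-r_-=\lambda_++\lambda_-.
\]
Since $\lambda_+-\lambda_-=\sigma\neq0$, this means
\begin{equation}\label{pair}
\ell_+r_+=\frac{\lambda_+}\sigma,\qquad \ell_-r_-=-\frac{\lambda_-}\sigma.
\end{equation}
Decompose $r(x)$ and $\ell(x)$ in the same way. The second identity of \eqref{key} becomes
\begin{equation}\label{factor}
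\frac{x^{\sigma-1}d_1}{1-y}=\big(\ell_+(x)+x^\sigma\ell_-(x)\big)_1\,\big(r_-(x)+x^\sigma r_+(x)\big)_1.
\end{equation}
Applying $\Lim$ gives $(\ell_+)_1(r_-)_1=J$, and then $(\ell_+)_2(r_-)_2=-J$ because $\ell_+r_-=0$. In particular both entries of $r_-$ are nonzero. We take them as $k_1^0,k_2^0$.

Now replace $\Phi_0$ by $\Phi_0'=(K^0)^{-1}\Phi_0K^0$, and transform $r$ and $\ell$ accordingly. This preserves \eqref{bc2} and \eqref{pair}, and makes
\[
r_-=(1,1)^T,\qquad \ell_+=J\,(1,-1).
\]
The equation $Ar_-=\lambda_-r_-$ gives the off-diagonal entries of $A$:
\[
p:=A_{12}=\frac{\theta_1-\theta_2-\sigma}2,\qquad q:=A_{21}=\frac{\theta_2-\theta_1-\sigma}2,\qquad p+q=-\sigma.
\]
For this matrix, $(-p,q)^T$ is a right eigenvector for $\lambda_+$ and $(q,p)$ is a left eigenvector for $\lambda_-$. So \eqref{pair} determines the two remaining components:
\[
r_+=\frac{\lambda_+}{\sigma^2J}\,(-p,q)^T,\qquad \ell_-=\frac{\lambda_-}{\sigma^2}\,(q,p).
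\]
By \eqref{bc2}, $b=(\mu_--\lambda_-)r_-+(\mu_--\lambda_+)r_+$ and $c=(\lambda_+-\mu_+)\ell_++(\lambda_--\mu_+)\ell_-$. That is,
\begin{align*}
b&=\frac{\sigma-\theta_3-\theta_\infty}2\begin{pmatrix}1\\1\end{pmatrix}+\frac{(\theta_1+\theta_2-\sigma)(\theta_3+\theta_\infty+\sigma)}{4\sigma^2J}\begin{pmatrix}-p\\q\end{pmatrix},\\
c&=\frac{J(\theta_3-\theta_\infty+\sigma)}2\,(1,-1)-\frac{(\theta_1+\theta_2+\sigma)(\theta_3-\theta_\infty-\sigma)}{4\sigma^2}\,(q,p).
\end{align*}
This is \eqref{formula}.

Two choices of $K^0$ differ by a matrix $\diag(\kappa_1,\kappa_2,1)$ commuting with $\Phi_0'$. Since $\mu_-$ is simple, this matrix fixes the eigenvector of $\mu_-$ with third entry $1$. So $\diag(\kappa_1,\kappa_2)$ fixes $r$. It also commutes with $A$, hence fixes $r_-=(1,1)^T$, and $\kappa_1=\kappa_2=1$. The last assertion of the theorem is Lemma \ref{lem:A}.
\end{proof}

\begin{remark}
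The values of $J_1$ and $J_2$ were not used, and the proof recovers them. Indeed, \eqref{factor} now reads
\[
x^{\sigma-1}y=\Big(J+\frac{\lambda_-q}{\sigma^2}x^\sigma\Big)\Big(1-\frac{\lambda_+p}{\sigma^2J}x^\sigma\Big)+o(1).
\]
For $\re\sigma=0$, comparison with \eqref{asy} gives the known coefficients
\[
J_1=\frac{(\sigma^2-(\theta_1-\theta_2)^2)(\sigma^2-(\theta_1+\theta_2)^2)}{16\sigma^4J},\qquad J_2=\frac{\theta_1^2-\theta_2^2+\sigma^2}{2\sigma^2}.
\]
\end{remark}

\begin{thebibliography}{99}
\bibitem{Boalch} P. Boalch, \emph{From Klein to Painlev\'e via Fourier, Laplace and Jimbo}, Proc. London Math. Soc. 90 (2005), 167--208.
\bibitem{Boalch2} P. Boalch, \emph{Six results on Painlev\'e VI}, S\'emin. Congr. 14 (2006), 1--20.
\bibitem{DG} G. Degano and D. Guzzetti, \emph{The sixth Painlev\'e equation as isomonodromy deformation of an irregular system: monodromy data, coalescing eigenvalues, locally holomorphic transcendents and Frobenius manifolds}, Nonlinearity 36 (2023); arXiv:2108.07003.
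\bibitem{Guz} D. Guzzetti, \emph{A review of the sixth Painlev\'e equation}, Constr. Approx. 41 (2015), 495--527.
\bibitem{Harnad} J. Harnad, \emph{Dual isomonodromic deformations and moment maps to loop algebras}, Comm. Math. Phys. 166 (1994), 337--365.
\bibitem{Jimbo} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. Res. Inst. Math. Sci. 18 (1982), 1137--1161.
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, \emph{Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D 1 (1980), 80--158.
\bibitem{KW} B. Kostant and N. Wallach, \emph{Gelfand-Zeitlin theory from the perspective of classical mechanics I}, Progr. Math. 243 (2006), 319--364.
\bibitem{Maz} M. Mazzocco, \emph{Painlev\'e sixth equation as isomonodromic deformations equation of an irregular system}, CRM Proc. Lecture Notes 32 (2002), 219--238.
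\bibitem{TX} Q. Tang and X. Xu, \emph{The boundary condition for some isomonodromy equations}, arXiv:2402.07269.
\bibitem{WXX} Z. Wang, Y. Xie and X. Xu, \emph{A new interpretation of Jimbo's formula for Painlev\'e VI}, arXiv:2401.16043.
\bibitem{Xu} X. Xu, \emph{Closure of Stokes matrices I: caterpillar points and applications}, arXiv:1912.07196.
\end{thebibliography}

\end{document}
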